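\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large HIGGS MASS BOUNDS IN THE NMSSM WITH SPONTANEOUS CP VIOLATION
AND ARBITRARY SQUARK MIXING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\centerline{\bf Abstract}
CP-violating vacua of the $Z_3$-symmetric next-to-minimal supersymmetric
standard model are studied with the one-loop top, stop, bottom and sbottom
potential, for arbitrary squark mixing and splitting. Analytic bounds on the
Higgs boson masses and a sum rule for their inverse squares are derived.
For $1.5\le\tan\beta\le10$, a perturbative singlet self-coupling and squarks
up to 1 TeV (10 TeV), the doublet pseudoscalar mass is below 76 GeV (89 GeV),
compared with 115 GeV (130 GeV) found earlier without mixing. Two neutral
Higgs bosons lie below 81 GeV (90 GeV). If the 125 GeV boson has at least
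90\% of the standard squared $ZZ$ coupling, one of them lies below
21 GeV (25 GeV).
\vspace{1cm}

1. This paper determines how heavy the Higgs bosons of the next-to-minimal
supersymmetric standard model (NMSSM) can be when CP is broken by the vacuum.
Such a vacuum is unstable at tree level \cite{Romao}, but top and stop loops
can stabilize it \cite{BB,AE}. Asatrian and Yeghiyan \cite{AY} showed that
the charged boson and three nonsinglet neutral bosons then stay near the
electroweak scale, and found numerical limits on their masses for degenerate
squarks without mixing. The closest analytic work is that of Babu and Barr
\cite{BB}. They bounded the charged mass, and at small singlet coupling two
neutral masses, keeping the loop correction in one entry of the neutral mass
matrix.

Squark mixing changes every entry of this matrix and makes the correction
depend on the vacuum phases. The numerical studies of this case disagree.
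Ref.~\cite{HMT} reports a charged Higgs mass above 700 GeV, and
Ref.~\cite{HOS} a lightest neutral mass up to 140 GeV. Ref.~\cite{HRT}, with
a stop mass parameter of 350 GeV, finds the scenario in conflict with LEP.
Singlet mixing makes a general conclusion difficult \cite{DFU}, and the
review \cite{EHT} says only that the data seem to exclude the model.

We derive inequalities which hold for all values of the trilinear terms, the
singlet vacuum expectation value (VEV) and the phases. The main ones are the
pseudoscalar bound (\ref{mA}), the sum rule (\ref{sum}) and the charged mass
bound (\ref{ch}).

\bigskip
2. We use the couplings of Ref.~\cite{AY}. The Higgs superpotential is
$\lambda_1N^3/3+\lambda_2NH_1H_2$. With $x_1=|H_1|^2$, $x_2=|H_2|^2$,
$x_3=|N|^2$ and $P=H_1H_2$, the tree-level potential is
\begin{align}
V_0={}&\tfrac12a_1x_1^2+\tfrac12a_2x_2^2+a_3x_1x_2+a_4|P|^2
+a_5x_1x_3+a_6x_2x_3+a_8x_3^2\nonumber\\
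&+\sum_{i=1}^3m_i^2x_i
+\left(a_7N^{*2}P+m_4NP+\tfrac13m_5N^3+{\rm h.c.}\right).\label{V0}
\end{align}
All parameters are real. The moduli of the VEVs are $v_1,v_2,v_3\neq0$, with
$\tan\beta=v_2/v_1$ and $\eta^2=v_1^2+v_2^2=(174\ {\rm GeV})^2$.
Supersymmetry gives
\begin{gather}
a_1=a_2=\lambda_2^2-a_3-a_4=\frac{M_Z^2}{2\eta^2},\qquad
a_4=\lambda_2^2-\frac{M_W^2}{\eta^2},\nonumber\\
a_5=a_6=\lambda_2^2,\qquad a_7=\lambda_1\lambda_2,\qquad a_8=\lambda_1^2.
\label{susy}
\end{gather}
We impose (\ref{susy}) only after Eq.~(\ref{gen}), so that the results up to
that point also apply to couplings obtained from renormalization group
equations.

The full potential is $V=V_0+U$. For neutral fields $U=U_t+U_b$, where
\begin{equation}
U_q=\frac{3}{32\pi^2}\left[f(m^2_{\tilde q_1})+f(m^2_{\tilde q_2})
-2f(m_q^2)\right],\qquad
f(x)=x^2\left(\ln\frac{x}{\Lambda^2}-\frac32\right).
\end{equation}
Here $m^2_{\tilde q_{1,2}}=S_q\mp\sqrt{D_q}$, and for the top sector
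\begin{gather}
m_t^2=h_t^2x_2,\qquad S_t=\tfrac12(m_Q^2+m_U^2)+m_t^2,\qquad
D_t=\tfrac14(m_Q^2-m_U^2)^2+h_t^2y_t,\nonumber\\
y_t=A_t^2x_2+\lambda_2^2x_1x_3+2\lambda_2A_t\,{\rm Re}(NP).\label{SD}
\end{gather}
The bottom sector follows from $t\to b$, $m_U\to m_D$,
$x_1\leftrightarrow x_2$. We take $m_Q^2,m_U^2,m_D^2\ge0$. The scale
$\Lambda$, at which the couplings are defined, may have any value up to the
lightest squark mass. Gauge couplings are omitted from the squark mass
matrices, and masses are defined by second derivatives of $V$, as in
Refs.~\cite{AY,HRT}. All statements below refer to this standard
approximation.

Let $M^2$ be the neutral mass matrix in the basis $(\Phi_1,\Phi_2,A,N_1,N_2)$.
Here $\Phi_{1,2}$ are the radial modes of the doublets, $A$ is their physical
phase mode, and $N_{1,2}$ are the radial and phase modes of the singlet. To
first order
\begin{equation}
\delta x_{1,2}=\sqrt2\,v_{1,2}\Phi_{1,2},\qquad
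\delta P=\frac{P}{|P|}\,\frac{v_2\Phi_1+v_1\Phi_2+i\eta A}{\sqrt2}.
\label{var}
\end{equation}
The eigenstates $h_1,\dots,h_5$ are ordered by increasing mass. By a
CP-violating vacuum we mean a neutral stationary point with $M^2>0$ at which
$NP$ and $N^3$ are not both real. It need not be the global minimum.

\bigskip
3. We first show that $M^2$ is bounded above, as a quadratic form, by the mass
matrix of a polynomial potential of the type (\ref{V0}).

Drop the index $q$ and put $G(S,D)=f(S-\sqrt D)+f(S+\sqrt D)$. Since
$f''(x)=2\ln(x/\Lambda^2)$,
\begin{equation}
G_D=\int_0^1du\,\ln\frac{S^2-Du^2}{\Lambda^4}\ge0 ,
\end{equation}
where subscripts denote derivatives. In particular $G$ is smooth at $D=0$.
With $r=\ln(m_{\tilde q_2}/m_{\tilde q_1})$, so that $S=\sqrt D\coth r$,
\begin{gather}
G_{SS}=4\ln\frac{m_{\tilde q_1}m_{\tilde q_2}}{\Lambda^2},\qquad
G_{SD}=\frac{2r}{\sqrt D},\nonumber\\
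G_{DD}=-\int_0^1\frac{u^2\,du}{S^2-Du^2}=-\frac{r\coth r-1}{D}<0 .
\end{gather}
Let $\delta S$ and $\delta D$ be the full deviations of the polynomials
(\ref{SD}) from their vacuum values, and note that $\delta m_q^2=\delta S$.
Expanding $U_q$ to second order and completing the square in $\delta D$, we
find
\begin{equation}
\delta U_q=\frac{3}{32\pi^2}\left[\big(G_S-2f'(m_q^2)\big)\delta S
+G_D\,\delta D+2\ell_q\,\delta S^2\right]-\frac12\omega_q^2 ,\label{exp}
\end{equation}
where
\begin{gather}
\omega_q=\left(\frac{3|G_{DD}|}{32\pi^2}\right)^{1/2}
\left(\delta D-\frac{G_{SD}}{|G_{DD}|}\,\delta S\right),\\
\ell_q=\ln\frac{m_{\tilde q_1}m_{\tilde q_2}}{m_q^2}+\frac{r^2}{r\coth r-1}
\ \le\ \ln\frac{m^2_{\tilde q_2}}{m_q^2}+3 .\label{ell}
\end{gather}
The last inequality is $r^2\le(3+r)(r\coth r-1)$. This is equivalent to
$(2r-3)e^{2r}+3+4r+2r^2\ge0$, whose left side equals
$\sum_{n\ge4}(n-3)(2r)^n/n!$.

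By (\ref{SD}), the square bracket in (\ref{exp}) contains, apart from a
constant, only terms already present in (\ref{V0}). Adding these terms to
$V_0$ defines a potential $\hat V$ of the same form. It has shifted $m_i^2$,
a shifted trilinear coefficient $\hat m_4$, and
\begin{gather}
\hat a_1=a_1+\frac{3h_b^4}{8\pi^2}\ell_b,\qquad
\hat a_2=a_2+\frac{3h_t^4}{8\pi^2}\ell_t,\nonumber\\
\hat a_5=a_5+\frac{3h_t^2\lambda_2^2}{32\pi^2}G_D^{(t)}\ge a_5,\qquad
\hat a_6=a_6+\frac{3h_b^2\lambda_2^2}{32\pi^2}G_D^{(b)}\ge a_6 .\label{hat}
\end{gather}
The other coefficients are unchanged. Up to third-order terms,
$V=\hat V-(\omega_t^2+\omega_b^2)/2+{\rm const}$, and the $\omega_q$ vanish in
the vacuum. Hence the vacuum is also a stationary point of $\hat V$, and the
mass matrix $\hat M^2$ of $\hat V$ satisfies
\begin{equation}
M^2=\hat M^2-\sum_{q=t,b}\nabla\omega_q\,(\nabla\omega_q)^T\ \le\ \hat M^2 .
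\label{comp}
\end{equation}

Equality is approached at maximal stop mixing. Take $h_b=0$, $m_Q=m_U=M_s$ and
$A_t^2=6M_s^2$, and let $M_s$ grow at fixed VEVs. Then
$G_{SD}/|G_{DD}|=6M_s^2+O(1)$ and $|G_{DD}|=O(M_s^{-4})$. The term
$A_t^2\delta x_2$ cancels in $\omega_t$, and $\nabla\omega_t=O(1/M_s)$.

\bigskip
4. We now use the nonzero phases. Put $\theta=\arg(NP)$ and $\chi=\arg N^3$.
Stationarity of $\hat V$ in the phases gives
\begin{equation}
a_7v_1v_2v_3^2\sin(\theta-\chi)=-\hat m_4v_1v_2v_3\sin\theta
=\tfrac13m_5v_3^3\sin\chi .
\end{equation}
In a CP-violating vacuum at least two of the three sines are nonzero. If one
of $a_7,\hat m_4,m_5$ vanished, at least two of them would therefore vanish.
Then $\hat V$ would have a flat phase direction, contrary to
$\hat M^2\ge M^2>0$. So we may define
\begin{equation}
\rho=\frac{3a_7\hat m_4}{m_5},\qquad
F=P+\frac{a_7}{\rho}N^2+\frac{\hat m_4}{\rho}N^* .
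\end{equation}
The cross terms of $\rho|F|^2$ are exactly the three phase-dependent terms of
$\hat V$. Completing a square in this way is familiar from two-doublet models
\cite{HHG}.

Stationarity in the phases of $P$ and $N$ now reads
\[
{\rm Im}(F^*P)=0,\qquad {\rm Im}\left[F^*(2a_7N^2-\hat m_4N^*)\right]=0 .
\]
Together with ${\rm Im}(F^*F)=0$, these conditions make $F^*P$, $F^*N^2$ and
$F^*N^*$ all real. If $F\ne0$, then $P$, $N^2$ and $N^*$ are real multiples of
$F$, so that $NP$ and $N^3$ are real. Hence $F=0$ in a CP-violating vacuum.
This is the triangle condition of Ref.~\cite{BB}.

The remainder $\hat V-\rho|F|^2$ is a quadratic polynomial in the $x_i$, and
it is also stationary. For any neutral fluctuation $\xi$ we thus have
\begin{gather}
\xi^TM^2\xi\ \le\ \xi^T\hat M^2\xi
=2\rho\,|\delta F|^2+\sum_{i,j}K_{ij}\,\delta x_i\,\delta x_j ,\label{form}\\
K=\begin{pmatrix}
\hat a_1&a_3+a_4-\rho&\hat a_5\\
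a_3+a_4-\rho&\hat a_2&\hat a_6\\
\hat a_5&\hat a_6&2(a_8-a_7^2/\rho)
\end{pmatrix}.\nonumber
\end{gather}
Since $\hat M^2>0$, the linear map
$\xi\mapsto(\delta x_1,\delta x_2,\delta x_3,{\rm Re}\,\delta F,
{\rm Im}\,\delta F)$ has no kernel. These five quantities can therefore be
chosen independently, and
\begin{equation}
\rho>0,\qquad K>0 .
\end{equation}

\bigskip
5. We turn to the neutral masses. From $K_{33}>0$ we have $a_8>0$. Define
\begin{gather}
m_A^2=\rho\eta^2,\qquad L=\frac{a_7^2}{a_8}\eta^2,\qquad E=m_A^2-L,\nonumber\\
E_0=\left(\sqrt{\hat a_1\hat a_2}+a_3+a_4\right)\eta^2-L .
\end{gather}
Then $K_{33}=2a_8E/m_A^2$, so $E>0$. With $\gamma=(\hat a_2/\hat a_1)^{1/4}$,
the form $K$ evaluated on the vector $(\gamma,1/\gamma,u)$ is
\begin{equation}
\frac{2(E_0-E)}{\eta^2}+2u\left(\hat a_5\gamma+\frac{\hat a_6}{\gamma}\right)
+K_{33}u^2 .\label{test}
\end{equation}
It is positive for every real $u$. Using
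$(\hat a_5\gamma+\hat a_6/\gamma)^2\ge4\hat a_5\hat a_6$ in its discriminant,
we obtain
\begin{equation}
0<E<E_0,\qquad \hat a_5\hat a_6\,\eta^2m_A^2<a_8\,E\,(E_0-E).\label{gen}
\end{equation}

From here on we impose (\ref{susy}). Then $L=\lambda_2^2\eta^2$ and
\begin{gather}
E_0=\tfrac12(M_uM_d-M_Z^2),\nonumber\\
M_u^2=2\hat a_2\eta^2=M_Z^2+\frac{3h_t^4\eta^2}{4\pi^2}\ell_t,\qquad
M_d^2=2\hat a_1\eta^2=M_Z^2+\frac{3h_b^4\eta^2}{4\pi^2}\ell_b .\label{E0}
\end{gather}
For nearly degenerate stops, $M_u$ is the familiar one-loop Higgs mass of the
minimal model at maximal mixing. At tree level $E_0=0$, and (\ref{gen}) gives
the theorem of Ref.~\cite{Romao}. The first condition in (\ref{gen}) extends
Eq.~(14) of Ref.~\cite{BB} and Eq.~(18) of Ref.~\cite{AY} to arbitrary mixing.

That condition alone allows $m_A^2$ to reach $E_0+\lambda_2^2\eta^2$. The
second one shows that $\lambda_2$ cannot be large. With $k=\lambda_1^2\eta^2$,
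it implies by (\ref{hat}) that $L^2m_A^2<kE(E_0-E)$. Substituting
$L=m_A^2-E$ gives
\[
(m_A^2+k)E^2-(2m_A^4+kE_0)E+m_A^6<0 .
\]
The discriminant of this quadratic in $E$ must be positive, which means
\begin{equation}
m_A^4\,(m_A^2-E_0)<\tfrac14\lambda_1^2\eta^2E_0^2 .\label{mA}
\end{equation}
Substituting instead $m_A^2=L+E$ gives
$kE_0-L^2>kE+L^3/E\ge2\sqrt{kL^3}$, that is,
\begin{equation}
|\lambda_2|^3\left(|\lambda_2|+2|\lambda_1|\right)<\lambda_1^2E_0/\eta^2 .
\label{lam}
\end{equation}

To connect $m_A$ with the spectrum, restrict (\ref{form}) to the plane of
$\Phi_1$ and $A$. By (\ref{var}),
\begin{equation}
\xi^TM^2\xi\le m_\Phi^2\Phi_1^2+m_A^2A^2,\qquad
m_\Phi^2=M_d^2\cos^2\beta+m_A^2\sin^2\beta .
\end{equation}
Thus $m_A$ and $m_\Phi$ bound the masses of the doublet pseudoscalar and of
the lighter doublet scalar before mixing with the other fields. An eigenstate
which contains a fraction $p$ of $A$ has squared mass at most $m_A^2/p$. For
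any mixing, the min--max principle gives
\begin{equation}
m_{h_2}\le\max(m_A,m_\Phi).\label{h2}
\end{equation}
Finally, choose $\xi$ with $\Phi_1=1$ and $\delta x_2=\delta x_3=\delta F=0$.
Its norm is at least 1, so (\ref{form}) gives
\begin{equation}
m_{h_1}\le M_d\cos\beta .\label{h1}
\end{equation}
The same scale appears in the small-$\lambda_2$ analysis of Ref.~\cite{BB}.

\bigskip
6. A light state could escape detection by being almost a pure singlet. The
next two inequalities limit this possibility.

Let $C_i$ be the $ZZh_i$ coupling in units of the standard one. It is the
projection of $h_i$ on the unit vector $n=(\cos\beta,\sin\beta,0,0,0)$, so
$\sum C_i^2=1$. The usual sum rule bounds $\sum C_i^2m_{h_i}^2$ by a quantity
which grows with the stop masses (see Ref.~\cite{HRT}). We consider instead
the harmonic mean $\bar m^2$, defined by
\[
\frac1{\bar m^2}=\sum_{i=1}^5\frac{C_i^2}{m_{h_i}^2}=n^T(M^2)^{-1}n .
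\]
The Cauchy--Schwarz inequality gives $\bar m^2(n\cdot\xi)^2\le\xi^TM^2\xi$, and
$n\cdot\xi=(\delta x_1+\delta x_2)/(\sqrt2\eta)$. Taking
$\delta F=\delta x_3=0$ in (\ref{form}), we find for all real $u_1,u_2$
\begin{equation}
\bar m^2(u_1+u_2)^2\le M_d^2u_1^2+M_u^2u_2^2-2(M_Z^2+2E)u_1u_2 .
\end{equation}
For $(u_1,u_2)=(\gamma,1/\gamma)$ the right side is $4(E_0-E)$, and
$\gamma+1/\gamma\ge2$. Therefore
\begin{equation}
\bar m^2+E\le E_0 .\label{mE}
\end{equation}
The choice $(u_1,u_2)=(M_u^2+M_Z^2,\,M_d^2+M_Z^2)$, together with $E>0$, gives
the sum rule
\begin{equation}
\sum_{i=1}^5\frac{C_i^2}{m_{h_i}^2}>
\frac{M_u^2+M_d^2+2M_Z^2}{M_u^2M_d^2-M_Z^4}>\frac1{M_d^2}.\label{sum}
\end{equation}
When $h_b^4$ is negligible, $M_d=M_Z$. In that case no choice of stop masses
or mixing can raise $\bar m$ to $M_Z$.

Let $h$ be the observed boson, with $m_h=125$ GeV. For $M_d=M_Z$,
Eq.~(\ref{sum}) forbids $C_h^2=1$ and requires
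\[
\sum_{h_i\ne h}\frac{C_i^2}{m_{h_i}^2}>\frac1{M_Z^2}-\frac1{m_h^2}
>\frac{1}{(134\ {\rm GeV})^2}.
\]
The sum on the left is at most $(1-C_h^2)/m_{h_1}^2$. More generally, whenever
$\bar m<m_h$, it follows that
\begin{equation}
m_{h_1}^2\le\frac{1-C_h^2}{\bar m^{-2}-C_h^2\,m_h^{-2}} .\label{light}
\end{equation}
The right side decreases with $C_h^2$. We take $C_h^2\ge0.9$, as indicated by
the coupling measurements \cite{LHC}. For $M_d=M_Z$ this gives
$m_{h_1}<40$ GeV at any supersymmetry breaking scale.

The second inequality concerns pair production. Put
$H=-\Phi_1\sin\beta+\Phi_2\cos\beta$, and let $O_{iH}$, $O_{iA}$ be the
components of $h_i$ along $H$ and $A$. The reduced $Zh_ih_j$ couplings are
$g_{ij}=O_{iH}O_{jA}-O_{jH}O_{iA}$. Orthogonality gives
\[
\sum_{i<j}g_{ij}^2=1,\qquad
\sum_{i<j}g_{ij}^2\,(m_{h_i}^2+m_{h_j}^2)=M^2_{HH}+M^2_{AA}.
\]
From (\ref{form}),
\[
M^2_{HH}\le m_A^2\cos^22\beta
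+\left[E+\tfrac14(M_u^2+M_d^2+2M_Z^2)\right]\sin^22\beta .
\]
Since $E<m_A^2$, we get
\begin{equation}
M^2_{HH}+M^2_{AA}\le\Sigma\equiv
2m_A^2+\tfrac14(M_u^2+M_d^2+2M_Z^2)\sin^22\beta .
\end{equation}
Above threshold, the Born cross section of $e^+e^-\to h_ih_j$ is \cite{Dj}
\begin{gather*}
\sigma_{ij}=\sigma_0\,g_{ij}^2\left[1-\frac{2(m_{h_i}^2+m_{h_j}^2)}{s}
+\frac{(m_{h_i}^2-m_{h_j}^2)^2}{s^2}\right]^{3/2},\\
\sigma_0=\frac{G_F^2M_Z^4\left[1+(1-4\sin^2\theta_W)^2\right]}
{96\pi s\,(1-M_Z^2/s)^2}.
\end{gather*}
The channel is open whenever $2(m_{h_i}^2+m_{h_j}^2)<s$. We drop the last term
in the bracket and apply Jensen's inequality to the convex function
$[\max(0,1-2x/s)]^{3/2}$. For $s>2\Sigma$ the result is
\begin{equation}
\sum_{i<j}\sigma_{ij}\ge\sigma_0\,(1-2\Sigma/s)^{3/2},\label{pair}
\end{equation}
whatever the singlet content of the five states.

\bigskip
7. The charged mass needs a separate argument, because charged fields mix
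stops with sbottoms. We need the dependence of $U$ on $w=x_1x_2-|P|^2$ at
fixed $x_i$ and fixed $z={\rm Re}(\mu P)$, where $\mu=\lambda_2N$.

Rotate $H_2$ away from the neutral direction by a small angle $\epsilon$. The
$x_i$ do not change, $F$ and $\omega_q$ are of order $\epsilon^2$, and
$w=\eta^2|H^+|^2$ to this order. The potential $\hat V-\rho|F|^2$ now contains
the additional term $(\rho-a_4)w$. Hence
\begin{equation}
m_{H^+}^2=(\rho-a_4+U_w)\,\eta^2=M_W^2+E+\eta^2U_w .\label{mch}
\end{equation}

Let $e_t,e_b$ be the doublets coupled to $t_R,b_R$, and let
$\tilde e=i\sigma_2e^*$. They obey $|e_t|^2=x_2$, $|e_b|^2=x_1$,
$|e_t^\dagger e_b|^2=w$ and
$e_t^\dagger\tilde e_b=-e_b^\dagger\tilde e_t=P$. At Euclidean momentum
squared $\tau$, the inverse squark propagator is
\[
{\cal D}=\begin{pmatrix}B_L&X\\X^\dagger&B_R\end{pmatrix},\qquad
\begin{array}{l}
B_L=\tau+m_Q^2+YY^\dagger,\\[2pt]
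B_R=\tau+{\rm diag}(m_U^2,m_D^2)+Y^\dagger Y .
\end{array}
\]
The columns of $Y$ are $h_te_t$ and $h_be_b$. Those of $X$ are
$h_t(A_te_t+\mu\tilde e_b)$ and $h_b(A_be_b-\mu\tilde e_t)$. Put
\[
Q_0=\tau+m_Q^2,\quad Q_q=Q_0+m_q^2,\quad
R_t=\tau+m_U^2+m_t^2,\quad R_b=\tau+m_D^2+m_b^2 .
\]
For $2\times2$ blocks, with $\Omega=X^\dagger({\rm Tr}B_L-B_L)X$,
\[
\det{\cal D}=\det B_L\det B_R-R_b\Omega_{11}-R_t\Omega_{22}
+2\,{\rm Re}\left[(B_R)_{12}\Omega_{21}\right]+|\det X|^2 .
\]
The ingredients are
\begin{align*}
\det B_L&=Q_tQ_b-h_t^2h_b^2w,\qquad \det B_R=R_tR_b-h_t^2h_b^2w,\\
\Omega_{11}&=h_t^2\left[Q_by_t+(h_t^2|\mu|^2-h_b^2A_t^2)w\right],\\
{\rm Re}\left[(B_R)_{12}\Omega_{21}\right]&=h_t^2h_b^2w\left[Q_0A_tA_b
-|\mu|^2(Q_t+m_b^2)-(h_t^2A_b+h_b^2A_t)z\right],\\
|\det X|^2&=h_t^2h_b^2\left[y_ty_b-(A_tA_b-|\mu|^2)^2w\right],
\end{align*}
and $\Omega_{22}$ follows from $t\leftrightarrow b$. Thus
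$\det{\cal D}=\Delta_t\Delta_b+Jw+O(w^2)$, where
$\Delta_q=Q_qR_q-h_q^2y_q=(\tau+m^2_{\tilde q_1})(\tau+m^2_{\tilde q_2})$ and
\begin{align}
J={}&-|\mu|^2(h_t^4R_b+h_b^4R_t)\nonumber\\
&+h_t^2h_b^2\Big[-Q_tQ_b-R_tR_b+R_bA_t^2+R_tA_b^2+2Q_0A_tA_b\nonumber\\
&\qquad-2|\mu|^2(Q_t+m_b^2)-2(h_t^2A_b+h_b^2A_t)z-(A_tA_b-|\mu|^2)^2\Big].
\label{J}
\end{align}
Including the quark loop, which contributes $-2\ln\det(\tau+YY^\dagger)$, we
obtain the convergent integral
\begin{equation}
U_w=\frac{3}{16\pi^2}\int_0^\infty\tau\,d\tau
\left[\frac{J}{\Delta_t\Delta_b}
+\frac{2h_t^2h_b^2}{(\tau+m_t^2)(\tau+m_b^2)}\right].\label{Uw}
\end{equation}
For $h_b=0$ it is negative, in agreement with the sign found in
Ref.~\cite{HRT}.

For general $h_b$, the inequality $|z|\le|\mu|v_1v_2$ gives
\[
2h_t^4h_b^2|A_bz|\le h_t^4|\mu|^2m_b^2+h_t^2h_b^2A_b^2m_t^2 ,
\]
and the same with $t\leftrightarrow b$. The terms with $|\mu|^2$ are absorbed
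by the first line of (\ref{J}), since $R_q\ge m_q^2$. Let $m_-$ and $m_+$ be
the smallest and largest of the four squark masses. Then
$Q_q,R_q\le\tau+m_+^2$ and $m_q\le m_+$, so
\[
J\le h_t^2h_b^2\left[-Q_tQ_b-R_tR_b+2(\tau+m_+^2)(|A_t|+|A_b|)^2\right].
\]
We also have
$(\tau+m_+^2)(\tau+m_-^2)^3\le\Delta_t\Delta_b\le Q_tQ_bR_tR_b$. The bracket in
(\ref{Uw}) is therefore at most
\[
2h_t^2h_b^2\left[\frac1{\tau(\tau+m_t^2)}-\frac1{(\tau+m_+^2)^2}
+\frac{(|A_t|+|A_b|)^2}{(\tau+m_-^2)^3}\right].
\]
Integration gives
\begin{equation}
\eta^2U_w\le T_{tb}\equiv\frac{3h_t^2h_b^2\eta^2}{8\pi^2}
\left[\ln\frac{m_+^2}{m_t^2}+1+\frac{(|A_t|+|A_b|)^2}{2m_-^2}\right].
\end{equation}
Combining this with (\ref{mE}) and (\ref{mch}), we arrive at
\begin{equation}
m_{H^+}^2+\bar m^2\le M_W^2+\tfrac12(M_uM_d-M_Z^2)+T_{tb}.\label{ch}
\end{equation}
The singlet couplings and VEV do not appear explicitly on the right. When
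$h_b$ is negligible, the squark sector enters only through the two physical
stop masses. The charged mass can approach its limit only if a neutral boson
becomes massless, since $m_{h_1}\le\bar m$.

\bigskip
8. We now insert numbers, with $M_Z=91.19$ GeV and $M_W=80.4$ GeV. We take
$1.5\le\tan\beta\le10$ and $|\lambda_1|\le0.7$. The latter is weaker than the
perturbativity limit $0.63$ used in Refs.~\cite{HMT,HOS}. For $m_b\le4$ GeV
and sbottoms up to 10 TeV, Eqs.~(\ref{ell}) and (\ref{E0}) give
$M_d^2\le M_Z^2+125\ {\rm GeV}^2$.

The top parameters of Ref.~\cite{AY} satisfy $h_t\le1.1$ and $m_t\ge160$ GeV.
They give $M_u<176$ GeV for stops up to 1 TeV and $M_u<216$ GeV for stops up
to 10 TeV. Typical running values at the TeV scale, $h_t=0.85$ and
$m_t=145$ GeV, give $M_u<140$ GeV for stops up to 3 TeV. Substitution in the
formulae above yields the following upper bounds. Masses are in GeV and all
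entries are rounded up.

\begin{center}
\begin{tabular}{l|c|ccc}
Quantity&Eq.&$M_u\le140$&$M_u\le176$&$M_u\le216$\\ \hline
$m_A$&(\ref{mA})&61&76&89\\
$m_\Phi$ and $m_{h_2}$&(\ref{h2})&72&81&90\\
$|\lambda_2|$&(\ref{lam})&0.28&0.34&0.38\\
$\bar m$&(\ref{sum})&47&59&68\\
$m_{h_1}$ for $C_h^2\ge0.9$&(\ref{light})&16&21&25\\
$(m_{H^+}^2+\bar m^2-T_{tb})^{1/2}$&(\ref{ch})&94&102&111
\end{tabular}
\end{center}

At $\sqrt s=206$ GeV one has $\sigma_0\simeq0.44$ pb. For
$4\le\tan\beta\le10$, Eq.~(\ref{pair}) then gives a total pair cross section
above 0.17 pb in the first column and above 0.07 pb in the second.

The last two columns should be compared with the results of Ref.~\cite{AY} for
$\tan\beta<10$. Its pseudoscalar limits of 115 and 130 GeV become 76 and
89 GeV. Its limits of 90 and 105 GeV on the lighter nonsinglet scalar become
81 and 90 GeV. The new bounds allow arbitrary squark mixing. They use neither
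a chargino mass limit nor a singlet-like lightest state. Ref.~\cite{AY} also
includes running due to the gauge and singlet couplings. This is omitted from
the table, but is covered by the general condition (\ref{gen}).

Some of its numbers are not improved. Its charged mass limits of 90 and
95 GeV, obtained under its narrower assumptions, lie below ours. At large
$\tan\beta$ the sbottom loop raises $M_d$, and we claim no reduction of its
limits on $m_A$ there. We have also not derived its numerical limits on an
almost pure singlet. For $\tan\beta\ge20$, $h_b\le1.1$, $m_b\le4$ GeV and
sbottoms up to 10 TeV, however, Eq.~(\ref{h1}) gives $m_{h_1}<7$ GeV for any
composition of $h_1$. The general limit of Refs.~\cite{AE,AY} was 35 GeV.

The large masses reported in Refs.~\cite{HMT,HOS} cannot be produced by squark
mixing. The benchmark of Ref.~\cite{HMT} has $\tan\beta=1$, $m_t=174$ GeV,
squarks near 3 TeV and $A_{t,b}\simeq1$ TeV. For it Eq.~(\ref{ch}) gives
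$m_{H^+}<127$ GeV, in place of 721 GeV. Likewise, for $1\le\tan\beta\le10$,
Eq.~(\ref{h1}) gives $m_{h_1}<65$ GeV, in place of the 140 GeV of
Ref.~\cite{HOS}. Both papers keep the small gauge terms in the squark masses,
which are omitted here.

\bigskip
9. In summary, squark mixing does not remove the light Higgs bosons of the
NMSSM with spontaneous CP violation. At one loop its effect on the neutral
mass matrix is a shift of the tree-level couplings plus a negative
semidefinite term. For moderate $\tan\beta$, perturbative $\lambda_1$ and
squarks up to 10 TeV, this forces $|\lambda_2|<0.38$ and two neutral bosons
below 90 GeV. The measured coupling of the 125 GeV boson then puts one of them
below 25 GeV.

Equations (\ref{sum}) and (\ref{pair}) show that singlet mixing cannot
decouple all the light states from the $Z$ boson. At small $h_b$ the charged
boson is light enough to be produced in top decays, where it is searched for
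at the LHC \cite{ATLAS}. A statistical exclusion would also require the decay
modes of these particles, and is not claimed here.

\end{document}
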